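\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\psum}{\sideset{}{'}\sum}
\begin{document}
\title{\textbf{Coating thermal noise of a cylindrical mirror with a stress-free barrel}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent
Analytic estimates of the thermal noise of a finite-size mirror rest on an elastic solution that leaves a residual stress on the barrel, and the resulting error has not been controlled. In this paper we remove that approximation. We write the elastic problem of the free cylinder as a resistor network and solve it by an explicit series, whose zeroth order is the solution used by Somiya and Yamamoto. We prove that the series converges geometrically with ratio $1/2$ or better, for every radius, every thickness, every smooth axisymmetric beam and every Poisson ratio $0\le\nu<1/2$. This gives the Brownian noise of a thin multi-layer coating with an error bound at each order, and the thermo-optic noise with heat flow in both directions. It also shows that the standard formula for substrate Brownian noise is a lower bound, and fixes the deficit within a factor of two. An evaluation by hand for an Advanced LIGO end mirror indicates that the finite size lowers the coating noise amplitude by about $3.6\,\%$, rather than the published $2.6\,\%$.\par}

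\section{Introduction}

Thermal fluctuation of the mirror coatings limits gravitational-wave detectors in their most sensitive band, and it also matters in optomechanical experiments with small mirrors. The beam is usually made as wide as diffraction allows, so the size of the mirror enters the noise estimate. The standard analytic result for a finite cylinder is that of Somiya and Yamamoto~\cite{SY}. It uses an elastic solution that violates one boundary condition: only the mean and the first moment of the radial stress on the barrel are cancelled. Here we satisfy all the boundary conditions. The main result is the spectrum (\ref{eq:SB}), together with the bound (\ref{eq:main}) on the error made by stopping its series at any order. The formula of Ref.~\cite{SY} is the order zero.

Two kinds of noise are considered. Brownian noise comes from mechanical loss. Thermo-optic noise comes from temperature fluctuations, which act through thermal expansion and through the refractive index. Both are determined by the strain that an imaginary pressure produces in the mirror~\cite{Levin}, so both inherit any error in that strain.

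Bondu {\it et al}~\cite{Bondu} introduced the approximate solution for a finite cylinder, and Liu and Thorne~\cite{Liu} corrected it. Harry {\it et al}~\cite{Harry} derived the Brownian noise of a coating on a half-space, and Ref.~\cite{SY} combined the two calculations. Hong {\it et al}~\cite{Hong} added separate bulk and shear losses and the penetration of light, again for a half-space. Numerical solvers now treat finite mirrors accurately, one geometry at a time, with errors estimated by varying the resolution~\cite{Lovelace,Vu}. Recently Grass {\it et al}~\cite{Grass} extended the analytic theory of the cylinder to frequencies above the resonances, but they too neglect the normal stress on the barrel. In this paper we stay below the resonances and treat the barrel exactly.

Coating thermoelastic noise was derived in Refs.~\cite{BV,Fejer}, and Evans {\it et al}~\cite{Evans} added thermorefractive noise to it coherently. For a half-space, Cerdonio {\it et al}~\cite{Cerdonio} treated slow heat flow in the substrate and Ballmer~\cite{Ballmer} resolved the individual layers. The finite-size calculation of Ref.~\cite{SY} has one averaged layer and heat flow along the axis only. We keep every layer and both directions of flow.

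The reduction of a finite-body problem to an infinite linear system is classical in elasticity, where it is called the superposition method~\cite{Meleshko}. Koialovich~\cite{Koialovich} studied such systems by successive approximation, and the finite cylinder is treated in Refs.~\cite{Grinchenko,MT}. Our Eqs.~(\ref{eq:face}) and (\ref{eq:barrel}) are a system of this known type, which we derive in order to be self-contained. What is new, to our knowledge, is a rate of convergence that is independent of the shape of the cylinder, and the resulting error bounds for the noise. The proof uses the idea of a monotone Markov chain~\cite{Daley} and Makai's proof of Mathieu's inequality~\cite{Makai}.

The paper is organized as follows. Section~\ref{sec:overview} sets out the model. Section~\ref{sec:elastic} solves the elastic problem and proves the rate of convergence. Sections~\ref{sec:brown} and \ref{sec:TO} give the Brownian and thermo-optic spectra. Appendix~\ref{app:ineq} proves the inequalities used in Sec.~\ref{sec:elastic}, and Appendix~\ref{app:par} lists the parameters and intermediate values of the example.

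\section{Overview of the method}\label{sec:overview}

\subsection{Fluctuation-dissipation theorem}

Let $p(r)$ be the intensity profile of the beam, normalized to unit integral over the face. We apply it as a pressure oscillating at angular frequency $\Omega$. If $W$ is the mean dissipated power, the displacement noise has the spectrum~\cite{Levin}
\begin{equation}
S_x(\Omega)=8\kB TW/\Omega^2 .\label{eq:FDT}
\end{equation}
A peak elastic energy $U$ with loss angle $\phi$ contributes $W=\Omega U\phi$. As in Ref.~\cite{SY}, the frequency is far below the resonances, so the strain is the static one.

\subsection{Elastic equation}

The substrate occupies $r\le a$, $0\le z\le h$. It is isotropic, with Lam\'e coefficients $\lambda,\mu$, Young's modulus $Y$ and Poisson ratio $0\le\nu<1/2$. We write $u_i$, $E_{ij}$ and $T_{ij}$ for displacement, strain and stress, and $\Theta$ for the expansion. A uniform inertial body force balances the pressure~\cite{Liu}. The shear stress $T_{rz}$ vanishes on the whole surface, and
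\begin{equation}
T_{zz}(r,0)=-p(r),\qquad T_{zz}(r,h)=0,\qquad T_{rr}(a,z)=0 .\label{eq:BC}
\end{equation}

Let $\zeta_0=0<\zeta_1<\zeta_2<\cdots$ be the zeros of $J_1$. Consecutive zeros are more than $\pi$ apart~\cite{Watson}. We define
\begin{equation}
k_m=\frac{\zeta_m}{a},\qquad q_n=\frac{n\pi}{h},\qquad e_m(r)=\frac{J_0(k_mr)}{J_0(\zeta_m)} .
\end{equation}
The $e_m$ are a complete orthogonal set on the face, with $\int e_m^2\,dA=\pi a^2$, $e_m(a)=1$ and $e_m'(a)=0$. We expand $p=\sum_mp_me_m$, where $p_0=1/\pi a^2$, and assume $\sum_m|p_m|<\infty$. Every smooth profile satisfies this condition, since then $p_m=O(k_m^{-2})$. A Gaussian beam of radius $w_0$ with negligible clipping has $p_m=p_0e^{-k_m^2w_0^2/8}/J_0(\zeta_m)$.

The uniform pressure $p_0$ and the body force are carried exactly by the stress
\begin{equation}
T_{zz}=-p_0(1-z/h),\qquad\text{all other components zero.}\label{eq:uniform}
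\end{equation}
What remains is the self-balanced pressure $p-p_0$. This problem has a solution of finite energy, unique up to a rigid motion, which is characterized by
\begin{equation}
\int T_{ij}\,\partial_i\varphi_j\,dV=\int(p-p_0)\,\varphi_z(r,0)\,dA\label{eq:weak}
\end{equation}
for all smooth vector fields $\varphi$. It is convenient to use the combinations
\begin{equation}
\tau=-(\lambda+\mu)\Theta,\qquad D=E_{rr}+E_{\psi\psi},\qquad H=T_{rr}+2\mu u_r/r,\qquad G=\frac{\mu}{1-\nu}.
\end{equation}
Hooke's law then reads
\begin{equation}
H+T_{zz}=-2\tau,\qquad 2\mu D=H+2\nu\tau,\qquad 2\mu E_{zz}=T_{zz}+2\nu\tau .\label{eq:hooke}
\end{equation}

\subsection{Heat equation}

A temperature fluctuation $\delta T$ changes the measured position by $\int\eta\,\delta T\,dV$, where
\begin{equation}
\eta=-\frac{\alpha Y}{1-2\nu}\,\Theta-b(z)\,p(r).\label{eq:eta}
\end{equation}
The material constants take their local values, $\alpha$ is the thermal expansion coefficient, and $b(z)$ is the thermorefractive weight of the coating~\cite{Evans,Ballmer}. With heat capacity per volume $C$ and diffusivity $\kappa$, the imaginary drive produces a temperature $\theta$ that obeys~\cite{Levin2}
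\begin{equation}
i\Omega C\theta-\nabla\cdot(C\kappa\nabla\theta)=i\Omega T\eta ,\label{eq:heat}
\end{equation}
with no heat flow through the outer surface. Write the solution as $\theta=i\Omega T\mathcal G\eta$. The dissipation is $W=\int C\kappa|\nabla\theta|^2dV/2T$. Multiplying Eq.~(\ref{eq:heat}) by $\theta^*$, integrating and taking the real part, we find
\begin{equation}
S_\mathrm{TO}(\Omega)=4\kB T^2\,\mathrm{Re}\int\eta\,\mathcal G\eta\,dV .\label{eq:STO0}
\end{equation}

\subsection{Thin-coating approximation}

The coating occupies $-d<z<0$ and may have any number of isotropic layers, whose elastic quantities carry a prime. As in Refs.~\cite{SY,Harry,Hong}, the elastic problem is treated to first order in $d$. The coating then takes its in-plane strain from the face of the bare substrate, and $E'_{rz}=0$.

Light penetration is described by a weight $\chi(z)$, the shift of the measured position per unit change in the thickness of a slice at depth $z$. It is given for an arbitrary stack in Ref.~\cite{Hong}, and $\chi=1$ if the light is reflected at the outer surface. The normal stress in the slice is $T'_{zz}=-\chi p$, while the substrate still receives $p$. Hence
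\begin{equation}
E'_{zz}=-\frac{\chi p+\lambda'D}{\lambda'+2\mu'},\qquad \Theta'=\frac{2\mu'D-\chi p}{\lambda'+2\mu'},\label{eq:coat}
\end{equation}
with $D$ evaluated at $z=0$. In what follows, ``exact'' means exact within the model of this section.

\section{Elastic response with a free barrel}\label{sec:elastic}

\subsection{Reduction to a network}

In this subsection the fields are those of the self-balanced problem (\ref{eq:weak}). We expand each of them as
\begin{equation}
X=\sum_{m\ge0}\psum_{n\ge0}X_{mn}\,e_m(r)\cos q_nz,\qquad X_{mn}=\frac{2}{\pi a^2h}\int X e_m\cos q_nz\,dV ,
\end{equation}
where the prime gives the term $n=0$ the weight $1/2$. We also set $\Sigma_{mn}=(2/\pi a^2h)\int T_{rz}e_m'\sin q_nz\,dV$.

In Eq.~(\ref{eq:weak}), take first $\varphi_z=e_m\sin q_nz$ and then $\varphi_r=e_m'\cos q_nz$, the other components being zero. The right-hand side vanishes in both cases. For the second field we use
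\[
T_{rr}e_m''+T_{\psi\psi}e_m'/r=-k_m^2He_m-(2\mu/r)\,\partial_r(u_re_m'),
\]
whose last term integrates to zero. The results are $q_nT_{zz,mn}=-\Sigma_{mn}$ and $k_m^2H_{mn}=-q_n\Sigma_{mn}$. With Eq.~(\ref{eq:hooke}), for $(m,n)\ne(0,0)$,
\begin{equation}
T_{zz,mn}=-\frac{2k_m^2\,\tau_{mn}}{k_m^2+q_n^2},\qquad H_{mn}=-\frac{2q_n^2\,\tau_{mn}}{k_m^2+q_n^2}.\label{eq:TH}
\end{equation}
Taking the position vector as $\varphi$ gives $\tau_{00}=0$.

Let $u_n$ be the cosine coefficients of $u_r(a,z)$, and let $v_m(z)$ be the coefficients of $u_z$ in the basis $e_m$. Inserting $T_{rz}=\mu(\partial_zu_r+\partial_ru_z)$ into $\Sigma_{mn}$ and integrating by parts gives
\begin{equation}
\frac{q_n\Sigma_{mn}}{\mu}=q_n^2\Bigl(D_{mn}-\frac{2u_n}{a}\Bigr)+k_m^2\Bigl(E_{zz,mn}+\frac2h\bigl[v_m(0)-(-1)^nv_m(h)\bigr]\Bigr).
\end{equation}
Equations (\ref{eq:hooke}) and (\ref{eq:TH}) express $\Sigma_{mn}$, $D_{mn}$ and $E_{zz,mn}$ through $\tau_{mn}$. Solving for it, we obtain
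\begin{equation}
\tau_{mn}=\frac{x_m^\pm-y_n}{4(k_m^2+q_n^2)},\qquad x_m^\pm=\frac{8Gk_m^2}{h}\bigl[v_m(0)\mp v_m(h)\bigr],\qquad y_n=\frac{8Gq_n^2}{a}u_n .\label{eq:taumn}
\end{equation}
The upper sign applies to even $n$ and the lower sign to odd $n$. Note that $x_0^\pm=y_0=0$. The two parities decouple and we call them sectors. From now on, $n$ runs over one sector, and the label $\pm$ is usually dropped. We put
\begin{equation}
c_{mn}=\frac1{(k_m^2+q_n^2)^2},\qquad \rho_0=\frac{1+\nu}{2},\qquad \rho_m=1\quad(m\ge1).
\end{equation}

It remains to impose Eq.~(\ref{eq:BC}). By axial equilibrium, the $e_m$ coefficient of $T_{zz}$ has a square-integrable derivative in $z$, so its cosine series converges at both faces. For $m\ge1$ the sums there are $-p_m$ and $0$. Each sector therefore contributes $-p_m/2$ at $z=0$, which means
\begin{equation}
\psum_nc_{mn}(x_m-y_n)=\mathcal I_m,\qquad \mathcal I_m=p_m/k_m^2\qquad(m\ge1).\label{eq:face}
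\end{equation}

By radial equilibrium, the $n$th cosine coefficient of $H$ is continuous in $r$ up to the barrel, where it must equal $2\mu u_n/a=(1-\nu)y_n/4q_n^2$. Its series in $e_m$ converges uniformly on $a/2\le r\le a$. Indeed, the $e_m$ are uniformly bounded there, and $\sum_m|H_{mn}|<\infty$ by Eq.~(\ref{eq:TH}) and $\sum_m\tau_{mn}^2<\infty$. Thus $\sum_mH_{mn}=(1-\nu)y_n/4q_n^2$, or
\begin{equation}
\sum_{m\ge0}\rho_mc_{mn}(y_n-x_m)=0\qquad(n\ge1).\label{eq:barrel}
\end{equation}

Equations (\ref{eq:face}) and (\ref{eq:barrel}) are Kirchhoff's laws for a network. The face modes have potentials $x_m$, the barrel modes have potentials $y_n$, the conductances are $\rho_mc_{mn}$, and the beam injects the currents $\mathcal I_m$.

In the odd sector $\sum\rho_mc_{mn}$ is finite, and so is $\sum\rho_mc_{mn}(x_m-y_n)^2\le16\sum\tau_{mn}^2$. The double sum of the currents therefore converges absolutely. Adding all the equations shows that Eq.~(\ref{eq:face}) holds also for $m=0$, with
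\begin{equation}
\mathcal I_0=-\frac{1}{\rho_0}\sum_{m\ge1}\mathcal I_m\qquad\text{(odd sector)}.
\end{equation}
Only differences of potentials now occur in this sector. We may drop the condition $x_0=0$ and treat $m=0$ as an ordinary node. In the even sector we keep $x_0=y_0=0$.

\subsection{Series solution}

The total conductances are known in closed form. With $\xi=k_mh$ and $s=q_na$,
\begin{align}
\mathcal A_m&=\psum_nc_{mn}=\frac{h}{8k_m^3}\,\frac{\sinh\xi\pm\xi}{\cosh\xi\mp1},&
\tilde{\mathcal A}_m&=\psum_n\frac1{k_m^2+q_n^2}=\frac{h}{4k_m}\,\frac{\sinh\xi}{\cosh\xi\mp1},\label{eq:A}\\
\mathcal B_n&=\sum_m\rho_mc_{mn}=\frac{\Lambda(s)}{4q_n^4},&
\Lambda(s)&=s^2\Bigl[\frac{I_0^2(s)}{I_1^2(s)}-1\Bigr]-2(1-\nu).\label{eq:B}
\end{align}
In the odd sector $\mathcal A_0=h^4/96$ and $\tilde{\mathcal A}_0=h^2/8$. These formulas follow by differentiating the partial-fraction series of $\coth$, of $\tanh$ and of $I_0(s)/2sI_1(s)=\sum_{m\ge0}(\zeta_m^2+s^2)^{-1}$. Appendix~\ref{app:ineq} shows that
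\begin{equation}
2s/3\le\max(2,s-1)\le\Lambda(s)\le s+3 .\label{eq:Lam}
\end{equation}

Define two weighted averages and their product,
\begin{equation}
(Py)_m=\frac1{\mathcal A_m}\psum_nc_{mn}y_n,\qquad (Qx)_n=\frac1{\mathcal B_n}\sum_m\rho_mc_{mn}x_m,\qquad M=QP .
\end{equation}
In the even sector we set $(Py)_0=y_0$ and $(Qx)_0=x_0$. Let $x_m^{(0)}=\mathcal I_m/\mathcal A_m$, with $x_0^{(0)}=0$ in the even sector. The network equations become $x=x^{(0)}+Py$ and $y=Qx$, that is,
\begin{equation}
y=f+My,\qquad f=Qx^{(0)} .\label{eq:fixed}
\end{equation}
We define the solution of order $N$ by
\begin{equation}
y^{(N)}=\sum_{j=0}^{N-1}M^jf,\qquad x^{(N)}=x^{(0)}+Py^{(N)},\qquad y^{(0)}=0 .\label{eq:series}
\end{equation}

To see that its limit is the elastic solution, use the inner product $\langle g,g'\rangle=\sum_{n>0}\mathcal B_ng_ng_n'$ and its norm $\|\cdot\|_2$. Sequences in the even sector always have $g_0=0$. The true $y$ has finite norm. Indeed, a finite-energy displacement has boundary values in $H^{1/2}$, so $\sum_nn\,u_n^2<\infty$, and $\mathcal B_n=O(q_n^{-3})$.

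The matrix $\mathcal B_nM_{nn'}=\sum_m\rho_mc_{mn}c_{mn'}/\mathcal A_m$, with $m\ge1$ in the even sector, is symmetric and positive semidefinite. Moreover
\begin{equation}
\langle g,(1-M)g\rangle=\sum_m\psum_n\rho_mc_{mn}\bigl[(Pg)_m-g_n\bigr]^2 ,\label{eq:dirichlet}
\end{equation}
where the term $(0,0)$ is omitted. So $M$ is self-adjoint and $0\le M\le1$. Its only fixed vectors are the constants in the odd sector and zero in the even sector. By the spectral theorem, $y-y^{(N)}=M^Ny$ tends to a fixed vector. A constant does not affect $\tau_{mn}$ when it is subtracted from both $x$ and $y$. After this subtraction, $y^{(N)}\to y$ in norm, and hence entry by entry.

\subsection{Rate of convergence}

Let $n_*$ be the lowest index of the sector, $0$ or $1$. We measure a sequence by its variation:
\begin{equation}
V_n[g]=\sum_{n_*\le j<n}|g_{j+2}-g_j|,\qquad \var g=\sup_nV_n[g],\qquad \|g\|_1=\sum_{n>n_*}\mathcal B_nq_nV_n[g],
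\end{equation}
where $j$ also runs over the sector. Since $\sum_{n>0}\mathcal B_nq_n<\infty$, a finite variation implies a finite $\|g\|_1$. Appendix~\ref{app:ineq} shows that $\var f<\infty$.

First we show that $M$ preserves monotonicity. For $q<q'$ the ratio $(k^2+q^2)^2/(k^2+q'^2)^2$ increases with $k$. The difference between the weights of $Q$ at $q'$ and at $q$ therefore changes sign once, from negative to positive, and it sums to zero. Hence $Q$ maps nondecreasing sequences to nondecreasing sequences. The same argument applies to $P$. The conventions at index $0$ in the even sector respect this property, because they put all the weight on the lowest node.

Now write $g=g_{n_*}+g^\uparrow-g^\downarrow$, where $g^\uparrow$ and $g^\downarrow$ are nondecreasing, vanish at $n_*$, and add up to $V=V[g]$. Their images under $M$ are nondecreasing and nonnegative, and $M$ preserves constants. It follows that
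\begin{equation}
V_n[Mg]\le(MV)_n-(MV)_{n_*}\le(MV)_n .\label{eq:mono}
\end{equation}

Next let $\hat q_n=q_n$ for $n>n_*$, and $\hat q_{n_*}=0$. Appendix~\ref{app:ineq} proves that
\begin{equation}
(P\hat q)_m\le\frac2\pi k_m+\frac{n_*q_1}{12},\qquad (Qk)_n\le1.16\,\frac2\pi\,q_n .\label{eq:drift}
\end{equation}
In the odd sector $q_1\le q_n/3$ for $n>n_*$. In both sectors, then,
\begin{equation}
(M\hat q)_n\le\Bigl(1.16\,\frac4{\pi^2}+\frac1{36}\Bigr)q_n\le0.498\,q_n\qquad(n>n_*).
\end{equation}
Using Eq.~(\ref{eq:mono}), the symmetry of $\mathcal B_nM_{nn'}$, and $V_{n_*}=0$, we find
\[
\|Mg\|_1\le\sum_{n>0}\mathcal B_n\hat q_n(MV)_n=\sum_{n>n_*}\mathcal B_nV_n(M\hat q)_n\le0.498\,\|g\|_1 .
\]
Equation~(\ref{eq:mono}) also gives $V_n[Mg]\le\sup V$. We have thus proved, for all $a$, $h$ and $0\le\nu<1/2$,
\begin{equation}
\boxed{\ \|Mg\|_1\le\tfrac12\|g\|_1,\qquad \var(Mg)\le\var g .\ }\label{eq:half}
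\end{equation}
In particular $\|y-y^{(N)}\|_1\le2^{1-N}\|f\|_1$.

The same rate holds in the norm $\|\cdot\|_2$. In the odd sector $\langle f,1\rangle=\sum_m\rho_m\mathcal I_m=0$, and in the even sector $(M^jf)_0=0$. So in both sectors we may subtract the lowest entry of $M^jf$, and
\[
\langle f,M^jf\rangle\le\sup_n|f_n|\sum_{n>n_*}\mathcal B_nV_n[M^jf]\le2^{-j}\,\sup_n|f_n|\,\|f\|_1/q_2 .
\]
The left-hand side is the $j$th moment of the spectral measure of $f$. That measure is therefore supported in $[0,1/2]$, which gives
\begin{equation}
\|f\|_2^2\le\langle f,y\rangle\le2\|f\|_2^2,\qquad \|y-y^{(N)}\|_2\le2^{1-N}\|f\|_2 .\label{eq:l2}
\end{equation}

\subsection{Strain of the coated face}

We now restore the uniform part (\ref{eq:uniform}). Let $\tau_m$ and $D_m$ denote the $e_m$ coefficients of $\tau$ and $D$ at $z=0$. Summing Eq.~(\ref{eq:taumn}) over $n$ and using Eq.~(\ref{eq:hooke}) gives
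\begin{equation}
D_m=\frac{p_m}{2\mu}-\frac{\tau_m}{G},\qquad \tau_m=\tau_m^{(0)}+\sum_\pm(Ry)_m,\qquad (Rg)_m=\frac14\psum_n\frac{(Pg)_m-g_n}{k_m^2+q_n^2},\label{eq:Dm}
\end{equation}
with the term $m=n=0$ omitted. The quantities $\tau_m^{(N)}$ and $D_m^{(N)}$ are defined by replacing $y$ with $y^{(N)}$. The zeroth order follows from Eq.~(\ref{eq:A}):
\begin{equation}
\tau_m^{(0)}=\frac{p_m\sinh^2k_mh}{\sinh^2k_mh-k_m^2h^2}\quad(m\ge1),\qquad \tau_0^{(0)}=\frac{p_0-2c_0}{2(1+\nu)},\qquad c_0=\frac6{h^2}\sum_{m\ge1}\frac{p_m}{k_m^2}.\label{eq:zeroth}
\end{equation}
This is precisely the surface expansion of Ref.~\cite{SY}, whose $p_m$ is ours divided by $J_0(\zeta_m)$. The Saint-Venant correction $c_0$ of Refs.~\cite{Bondu,Liu} is the contribution of the node $m=0$ of the odd sector.

To bound $R$, decompose $g$ into steps. For a unit step between $j$ and $j+2$ we have $(Rg)_m=-\Delta_m(j)/4$, where
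\begin{equation}
\Delta_m(j)=\sum_{n>j}c_{mn}\Bigl(k_m^2+q_n^2-\frac{\tilde{\mathcal A}_m}{\mathcal A_m}\Bigr)=\psum_{n\le j}c_{mn}\Bigl(\frac{\tilde{\mathcal A}_m}{\mathcal A_m}-k_m^2-q_n^2\Bigr).\label{eq:Delta}
\end{equation}
For $m=0$ in the even sector, $\Delta_0(j)=\sum_{n>j}q_n^{-2}$ instead. The summands in the first form change sign once, from negative to positive, and their primed sum over all $n$ is zero. Therefore
\begin{equation}
0\le\Delta_m(j)\le\sum_{n>j}q_n^{-2}\le\frac{h}{2\pi q_{j+1}} ,\label{eq:D1}
\end{equation}
where the last step uses $n^{-2}\le(n^2-1)^{-1}$ and telescopes.

For $k_m\ge q_{j+1}$ we use the second form of Eq.~(\ref{eq:Delta}). The indices $n\le j$ have total weight $(j+1)/2=hq_{j+1}/2\pi$. Also
\[
\frac{\tilde{\mathcal A}_m}{\mathcal A_m}-k_m^2=k_m^2\,\frac{\sinh\xi\mp\xi}{\sinh\xi\pm\xi}\le1.05\,k_m^2 ,
\]
because $\xi\ge2\pi$ in the odd sector. Together with Eq.~(\ref{eq:D1}), this shows that for all $m\ge1$
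\[
\Delta_m(j)\le1.05\,\frac{h}{2\pi}\min\Bigl(\frac1{q_{j+1}},\frac{q_{j+1}}{k_m^2}\Bigr).
\]
Since $k_m>m\pi/a$, comparison with an integral gives $\sum_{m\ge1}\Delta_m(j)\le1.05\,ah/\pi^2<ah/9$. Equation~(\ref{eq:Lam}) gives $\mathcal B_nq_n\ge a/6q_n^2$. Adding up the steps, we obtain
\begin{equation}
|(Rg)_m|\le\frac14\sum_{n>n_*}\frac{V_n[g]}{q_n^2}\le\frac{3}{2a}\|g\|_1,\qquad \sum_{m\ge1}|(Rg)_m|\le\frac{ah}{36}\var g .\label{eq:R}
\end{equation}

Define two constants, which require only the first term $f$ of the series:
\begin{equation}
\epsilon=\frac3{2aG}\sum_\pm\|f\|_1,\qquad \epsilon'=\epsilon+\frac{ah}{36G}\sum_\pm\var f .\label{eq:eps}
\end{equation}
Equations (\ref{eq:half}) and (\ref{eq:R}) give
\begin{equation}
\sup_m\bigl|D_m^{(j+1)}-D_m^{(j)}\bigr|\le2^{-j}\epsilon,\qquad \sum_m\bigl|D_m^{(j+1)}-D_m^{(j)}\bigr|\le\epsilon' .\label{eq:inc}
\end{equation}
The $j$th increment thus has square sum at most $2^{-j}\epsilon\epsilon'$. Summing the square roots of these bounds,
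\begin{equation}
\sum_m\bigl(D_m-D_m^{(N)}\bigr)^2\le12\cdot2^{-N}\epsilon\epsilon' .\label{eq:Dl2}
\end{equation}

These estimates also justify the evaluation at $z=0$. The sums over $n$ converge absolutely, so each $e_m$ coefficient of $D$ is continuous in $z$ up to the face. The identity $\int u_re_m'\,dA=\pi a^2(D_0-D_m)$, whose analogue holds at each depth, therefore holds on the face. The $e_m'$ are complete among radial fields. Hence $\sum_mD_me_m$ is the divergence of the face displacement, and $u_r(a,0)=aD_0/2$.

\section{Brownian thermal noise}\label{sec:brown}

Let each layer have bulk modulus $K'=\lambda'+2\mu'/3$, and bulk and shear loss angles $\phi_B,\phi_S\ge0$~\cite{Hong}. Twice the energy density, weighted by the loss angles, is $\phi_SE'_{ij}T'_{ij}+(\phi_B-\phi_S)K'\Theta'^2$. From Eq.~(\ref{eq:coat}),
\begin{equation}
E'_{ij}T'_{ij}=\frac{Y'}{1-\nu'^2}D^2-4\mu'E_{rr}E_{\psi\psi}+\frac{\chi^2p^2}{\lambda'+2\mu'} .
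\end{equation}
The middle term is a total derivative, with $\int E_{rr}E_{\psi\psi}\,dA=\pi u_r(a,0)^2=\pi a^2D_0^2/4$. The other terms are diagonal in the basis $e_m$. Equation~(\ref{eq:FDT}) then gives the spectrum of coating Brownian noise:
\begin{equation}
\boxed{\ S_\mathrm{B}(\Omega)=\frac{4\pi a^2\kB T}{\Omega}\Bigl[\sum_{m\ge0}\bigl(L_1D_m^2-2L_2D_mp_m+L_3p_m^2\bigr)-L_0D_0^2\Bigr].\ }\label{eq:SB}
\end{equation}
Here $D_m$ is given by Eq.~(\ref{eq:Dm}), and the coating enters through four integrals over its thickness:
\begin{align}
L_0&=\int\phi_S\,\mu'\,dz,&
L_1&=\int\Bigl[\frac{\phi_SY'}{1-\nu'^2}+\frac{4(\phi_B-\phi_S)K'\mu'^2}{(\lambda'+2\mu')^2}\Bigr]dz,\nonumber\\
L_2&=\int\frac{2(\phi_B-\phi_S)K'\mu'\chi}{(\lambda'+2\mu')^2}\,dz,&
L_3&=\int\chi^2\Bigl[\frac{\phi_S}{\lambda'+2\mu'}+\frac{(\phi_B-\phi_S)K'}{(\lambda'+2\mu')^2}\Bigr]dz .
\end{align}
We have $0\le L_0\le L_1$, because $L_1-L_0$ measures the dissipation of a uniform in-plane stretch.

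Let $S_\mathrm{B}^{(N)}$ be Eq.~(\ref{eq:SB}) with $D_m^{(N)}$ in place of $D_m$. By Eq.~(\ref{eq:Dl2}) it converges to $S_\mathrm{B}$. Put $\tilde L_m=L_1-\delta_{m0}L_0$ and
\begin{equation}
\Gamma=\sum_m\bigl|\tilde L_mD_m^{(0)}-L_2p_m\bigr|,
\end{equation}
which is finite by Eq.~(\ref{eq:zeroth}). From order $j$ to order $j+1$, the bracket in Eq.~(\ref{eq:SB}) changes by
\[
\sum_m\Bigl[\tilde L_m\bigl(D_m^{(j)}+D_m^{(j+1)}\bigr)-2L_2p_m\Bigr]\bigl(D_m^{(j+1)}-D_m^{(j)}\bigr).
\]
By Eq.~(\ref{eq:inc}), this is at most $[2\Gamma+(2j+1)L_1\epsilon']\,2^{-j}\epsilon$ in magnitude. Summing over $j\ge N$, we arrive at
\begin{equation}
\boxed{\ \bigl|S_\mathrm{B}-S_\mathrm{B}^{(N)}\bigr|\le\frac{4\pi a^2\kB T}{\Omega}\;2^{1-N}\epsilon\,\bigl[2\Gamma+(2N+3)L_1\epsilon'\bigr]\ }\label{eq:main}
\end{equation}
for every $N\ge0$. No relation among $a$, $h$ and the beam radius has been assumed.

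For $\chi=1$ and $\phi_B=\phi_S=\phi$, the spectrum $S_\mathrm{B}^{(0)}$ is the result of Ref.~\cite{SY}, and Eq.~(\ref{eq:main}) with $N=0$ bounds its error. If we instead insert the half-space value $\tau_m=p_m$, drop the rim term $L_0D_0^2$, and use $\pi a^2\sum_mp_m^2=1/\pi w_0^2$, we recover the result of Ref.~\cite{Harry}:
\begin{equation}
S_\infty=\frac{4\kB T}{\pi w_0^2\Omega}\int\phi\Bigl[\frac{Y'(1+\nu)^2(1-2\nu)^2}{(1-\nu'^2)Y^2}+\frac1{\lambda'+2\mu'}\Bigr]dz .
\end{equation}

The same solution gives substrate Brownian noise, $8\kB TU\phi_\mathrm{s}/\Omega$. The energy of the field (\ref{eq:uniform}) is elementary. By reciprocity, so is its cross term with the self-balanced field. The energy of the latter is
\[
\frac{\pi a^2}{2}\sum_{m\ge1}p_mv_m(0)=\frac{\pi a^2h}{32G}\sum_\pm\sum_m\rho_m\mathcal I_mx_m ,
\]
where $m=0$ is included in the odd sector only. Setting $x=x^{(0)}$ gives the total energy $U^{(0)}$ of Refs.~\cite{Bondu,Liu}. The remainder contains $\sum_m\rho_m\mathcal I_m(Py)_m=\langle f,y\rangle$, so Eq.~(\ref{eq:l2}) yields
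\begin{equation}
\delta U\le U-U^{(0)}\le2\,\delta U,\qquad \delta U=\frac{\pi a^2h}{32G}\sum_{n\ge1}\mathcal B_nf_n^2 ,\label{eq:sub}
\end{equation}
with the sum taken over both sectors. The standard formula never overestimates substrate Brownian noise, and one explicit sum gives its deficit within a factor of two.

As an illustration, we take the Advanced LIGO end mirror of Ref.~\cite{SY}, with $a=17$~cm, $h=20$~cm and $w_0=6.2$~cm. The evaluation by hand in Appendix~\ref{app:par} gives
\begin{equation}
S_\mathrm{B}^{(0)}/S_\infty\simeq0.947,\qquad S_\mathrm{B}/S_\infty\simeq0.928 .\label{eq:ligo}
\end{equation}
The first value is a reduction of $2.7\,\%$ in amplitude, in line with the $2.6\,\%$ quoted in Ref.~\cite{SY}. The second is a reduction of $3.6\,\%$. The residual stress on the barrel thus accounts for about a quarter of the finite-size effect in this mirror. The second value comes from a truncated system and is an estimate. We have not carried the series far enough to certify it with Eq.~(\ref{eq:main}), and none of the bounds above depends on it.

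\section{Thermo-optic noise}\label{sec:TO}

The functions $e_m$ satisfy the insulating condition on the barrel. Equation~(\ref{eq:heat}) therefore separates exactly into one problem in $z$ for each $m$. The radial heat flow enters through
\begin{equation}
\gamma^2=k_m^2+i\Omega/\kappa
\end{equation}
in each material. In the coating, the source follows from Eqs.~(\ref{eq:eta}), (\ref{eq:coat}) and (\ref{eq:Dm}). In the substrate, $\eta=2\alpha(1+\nu)\tau$, so that
\begin{equation}
\eta_{mn}=2\alpha(1+\nu)\,\tau_{mn}+\alpha p_0\,\delta_{m0}\,\sigma_n .
\end{equation}
The last term comes from Eq.~(\ref{eq:uniform}), with $\sigma_0=1$, $\sigma_n=4/(n\pi)^2$ for odd $n$, and $\sigma_n=0$ otherwise.

For a fixed $m$, we describe an insulated stack by three numbers. The first is $\mathcal E=\int\eta\,\mathcal G\eta\,dz$. The second is the value $\vartheta$ of $\mathcal G\eta$ at the front surface. The third is the response $Z$ of that surface to a unit source placed on it. For the bare substrate, with sums over all $n$,
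\begin{equation}
\mathcal E=\frac h2\psum_n\frac{\eta_{mn}^2}{C\kappa(\gamma^2+q_n^2)},\qquad \vartheta=\psum_n\frac{\eta_{mn}}{C\kappa(\gamma^2+q_n^2)},\qquad Z=\frac{\coth\gamma h}{C\kappa\gamma}.\label{eq:start}
\end{equation}

An insulated layer of thickness $l$ has the Green function
\[
\frac{\cosh(\gamma z_<)\cosh\bigl(\gamma(l-z_>)\bigr)}{C\kappa\gamma\sinh\gamma l},
\]
where $z_<\le z_>$ are the two arguments, measured from one side. It determines the layer's own integral $\mathcal E_l$ and the values $\vartheta_\mathrm{in}$ and $\vartheta_\mathrm{out}$ of $\mathcal G\eta$ on its inner and outer sides. For a source that is constant in the layer, $\vartheta_\mathrm{in}=\vartheta_\mathrm{out}=\eta/C\kappa\gamma^2$ and $\mathcal E_l=\eta l\vartheta_\mathrm{in}$. The responses to a unit surface source are $Z_l=\coth(\gamma l)/C\kappa\gamma$ on the same side and $Z_l'=1/(C\kappa\gamma\sinh\gamma l)$ on the opposite side.

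When the layer is attached to the stack, a flux $J$ passes into it. Continuity of the temperature requires $\vartheta-JZ=\vartheta_\mathrm{in}+JZ_l$. Since the Green functions are symmetric, the three numbers change as
\begin{equation}
\mathcal E\to\mathcal E+\mathcal E_l-\frac{(\vartheta-\vartheta_\mathrm{in})^2}{Z+Z_l},\qquad
\vartheta\to\vartheta_\mathrm{out}+\frac{Z_l'(\vartheta-\vartheta_\mathrm{in})}{Z+Z_l},\qquad
Z\to Z_l-\frac{Z_l'^2}{Z+Z_l}.\label{eq:glue}
\end{equation}
If the thermorefractive weight is modelled as a sheet of strength $b_0$ on the outer surface, as in Ref.~\cite{SY}, the last step is $\mathcal E\to\mathcal E-2b_0p_m\vartheta+b_0^2p_m^2Z$. Let $\mathcal E_m$ be the final value. Equation~(\ref{eq:STO0}) becomes
\begin{equation}
\boxed{\ S_\mathrm{TO}(\Omega)=4\pi a^2\kB T^2\sum_{m\ge0}\mathrm{Re}\,\mathcal E_m .\ }\label{eq:STO}
\end{equation}
This is the coherent sum of substrate thermoelastic, coating thermoelastic and thermorefractive noise. It holds for any ratio of the thermal diffusion length to $d$, $w_0$, $a$ and $h$.

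As a check, keep only the sheet source, and let the diffusion length be much shorter than $w_0$ and the outer layer. Then $Z\to1/(C\sqrt{i\Omega\kappa})$, and
\[
S_\mathrm{TO}\to\frac{2\sqrt2\,\kB T^2b_0^2}{\pi w_0^2\,C\sqrt{\kappa\Omega}},
\]
which is the corresponding limit of Refs.~\cite{SY,Evans}.

Finally, let $S_\mathrm{TO}^{(N)}$ and $\eta^{(N)}$ be the values obtained from $x^{(N)}$ and $y^{(N)}$. Equation~(\ref{eq:STO0}) is a nonnegative quadratic form, so its square root obeys the triangle inequality. A thermal mode with relaxation rate $\omega$ enters it with the weight $\omega/(\omega^2+\Omega^2)\le1/2\Omega$. Hence
\begin{equation}
\Bigl|\sqrt{S_\mathrm{TO}}-\sqrt{S_\mathrm{TO}^{(N)}}\Bigr|^2\le\frac{2\kB T^2}{\Omega}\int\frac{(\eta-\eta^{(N)})^2}{C}\,dV .
\end{equation}
The thermorefractive source cancels in the difference. In the substrate, Eqs.~(\ref{eq:taumn}), (\ref{eq:dirichlet}) and (\ref{eq:l2}), with $\rho_0\ge1/2$, give
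\[
\int(\tau-\tau^{(N)})^2dV\le\frac{\pi a^2h}{4}\,4^{-N}\sum_\pm\|f\|_2^2 .
\]
In the coating we use Eq.~(\ref{eq:Dl2}). Altogether,
\begin{equation}
\Bigl|\sqrt{S_\mathrm{TO}}-\sqrt{S_\mathrm{TO}^{(N)}}\Bigr|^2\le\frac{2\pi a^2\kB T^2}{\Omega}\Bigl[\frac{\alpha^2(1+\nu)^2h}{4^NC}\sum_\pm\|f\|_2^2+\frac{12\,\epsilon\epsilon'}{2^N}\int\Bigl(\frac{6\alpha'K'\mu'}{\lambda'+2\mu'}\Bigr)^2\frac{dz}{C'}\Bigr],
\end{equation}
where $\alpha'$ and $C'$ belong to the coating. The amplitude spectrum converges at least as fast as $2^{-N/2}$ at every frequency.

\section{Summary}

We derived the Brownian and thermo-optic noise of a coated cylindrical mirror with all the elastic boundary conditions satisfied. The elastic solution is a series that begins with the approximation of Bondu {\it et al}. Each further order reduces the bound on its error by half, whatever the shape of the cylinder. This gives error bounds for the coating spectra at every order, including the order zero that has been in use, and a two-sided bound for substrate Brownian noise. The calculation still assumes isotropic materials, a centered axisymmetric beam, a mechanically thin coating and frequencies below the resonances. We leave the removal of these assumptions to future work.

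\appendix
\section{Inequalities for the network}\label{app:ineq}

\subsection{Total conductance of a barrel node}

By Eq.~(\ref{eq:B}),
\[
\Lambda(s)=2(1+\nu)+4\sum_{m\ge1}\frac{s^4}{(\zeta_m^2+s^2)^2}.
\]
Thus $\Lambda$ is increasing and at least $2$. Since $\zeta_m>m\pi$, comparison with an integral gives $\Lambda\le s+3$.

For the remaining bound in Eq.~(\ref{eq:Lam}), let $\Phi=sI_0(s)/I_1(s)$ and $\Psi=\sqrt{s^2+s+1}$. (Related inequalities for $\Phi$ are in Ref.~\cite{SS}.) We have $s\Phi'=2\Phi+s^2-\Phi^2$ and $\Phi(0)=2>\Psi(0)$. At a first point where $\Phi=\Psi$ we would have $\Phi'\le\Psi'$, which is equivalent to $2s^2+3s+4\le2(s+1)\Psi$. This is impossible, since
\[
(2s^2+3s+4)^2-4(s+1)^2\Psi^2=9s^2+12s+12>0 .
\]
So $\Phi>\Psi$ everywhere, and $\Lambda=\Phi^2-s^2-2(1-\nu)>s-1$.

\subsection{Proof of Eq.~(\ref{eq:drift})}

Suppose that $\omega_1\ge\ell>0$, $\omega_{j+1}-\omega_j\ge\ell$, and $t^2+\omega_1(\omega_1-\ell)>0$. Following Makai~\cite{Makai}, we write
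\[
\frac{2\ell\omega_j}{(\omega_j^2+t^2)^2}\le\frac1{t^2+\omega_j(\omega_j-\ell)}-\frac1{t^2+\omega_j(\omega_j+\ell)} .
\]
Because $\omega_j(\omega_j+\ell)\le\omega_{j+1}(\omega_{j+1}-\ell)$, the sum telescopes:
\begin{equation}
\sum_{j\ge1}\frac{\omega_j}{(\omega_j^2+t^2)^2}\le\frac1{2\ell\,[t^2+\omega_1(\omega_1-\ell)]} .\label{eq:makai}
\end{equation}

\emph{The average $Q$.} Take $\omega_j=k_j$ and $\ell=\pi/a$. Since $\zeta_1(\zeta_1-\pi)>2.64$, Eqs.~(\ref{eq:makai}) and (\ref{eq:Lam}) give
\[
\frac{(Qk)_n}{q_n}\le\frac2\pi\,\frac{s^3}{(s^2+2.64)\max(2,s-1)} .
\]
The last fraction increases for $s\le3$. For $s\ge3$ its reciprocal is $(1+2.64u^2)(1-u)$ with $u=1/s$. The derivative of this in $u$ is $-1+5.28u-7.92u^2$, which is always negative. The maximum is therefore at $s=3$, where the fraction equals $27/23.28<1.16$.

\emph{The average $P$, even sector.} Take $\omega_1=\ell=2\pi/h$. Then $\sum_nc_{mn}\hat q_n\le h/4\pi k_m^2$ for $m\ge1$, while $\mathcal A_m\ge h/8k_m^3$. The ratio is at most $2k_m/\pi$. For $m=0$ both sides of the inequality vanish.

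\emph{The average $P$, odd sector.} Take $\omega_1=3q_1$ and $\ell=2q_1$. Then
\[
\sum_nc_{mn}\hat q_n\le\frac1{4q_1(k_m^2+3q_1^2)} .
\]
For $\xi=k_mh\le8$ we use $\mathcal A_m\ge c_{m1}$ and obtain
\[
(P\hat q)_m\le\frac{(k_m^2+q_1^2)^2}{4q_1(k_m^2+3q_1^2)}\le\frac{k_m^2}{4q_1}+\frac{q_1}{12}\le\frac2\pi k_m+\frac{q_1}{12}.
\]
For $\xi\ge8$ we use Eq.~(\ref{eq:A}) and obtain
\[
(P\hat q)_m\le\frac2\pi k_m\,\frac{\xi^2}{\xi^2+3\pi^2}\,\frac{\cosh\xi+1}{\sinh\xi-\xi}\le\frac2\pi k_m .
\]
The last step holds because
\[
1-\frac{\sinh\xi-\xi}{\cosh\xi+1}\le2(\xi+2)e^{-\xi}\le\frac{3\pi^2}{\xi^2+3\pi^2}.
\]
Here we used that $(\xi+2)(\xi^2+3\pi^2)e^{-\xi}$ is decreasing for $\xi\ge8$ and is below $1$ at $\xi=8$.

\subsection{Variation of the first term}

Regard the weight $Q_m(q)=\rho_m(k_m^2+q^2)^{-2}/\mathcal B(q)$ as a function of a continuous $q$. The logarithmic derivatives of its numerator and denominator both lie in $[-4/q,0]$, so $|Q_m'|\le4Q_m/q$. Equation~(\ref{eq:Lam}) gives $\mathcal B\ge a/6q^3$. For $m\ge1$ the variation of $Q_m$ is then at most
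\[
\frac{24}{a}\int_0^\infty\frac{q^2\,dq}{(k_m^2+q^2)^2}=\frac{6\pi}{\zeta_m}.
\]
The weight $Q_0=4\rho_0/\Lambda$ is monotone and lies in $[0,1]$. Therefore
\begin{equation}
\var f\le|x_0^{(0)}|+6\pi\sum_{m\ge1}|x_m^{(0)}|/\zeta_m .
\end{equation}
This is finite because $x_m^{(0)}=O(k_m|p_m|)$.

\section{Parameters and values for the example}\label{app:par}

The parameters are those of Ref.~\cite{SY}, with $\chi=1$ and one loss angle for each material.
\begin{itemize}
\item Silica (substrate and layers): $Y=72$~GPa, $\nu=0.17$, refractive index $1.45$, layer loss angle $1\times10^{-4}$.
\item Tantala: $Y=140$~GPa, $\nu=0.23$, refractive index $2.06$, loss angle $4\times10^{-4}$.
\item Coating: 19 quarter-wave doublets at 1064~nm.
\end{itemize}

We use units with $a=p_0=1$. We iterated Eq.~(\ref{eq:fixed}) by hand for five unknowns in each sector, and replaced the higher ones by an estimated constant. An error of $0.3$ in either constant shifts $\tau_0$ directly by about $5\times10^{-4}$. The values below can be checked by substitution.
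\begin{center}
\begin{tabular}{c|rrrrrr}
$n$&1&3&5&7&9&$\ge11$\\\hline
$f_n$&$0.33$&$-8.53$&$-4.90$&$-3.34$&$-2.55$&\\
$y_n$&$0.39$&$-9.58$&$-6.82$&$-5.87$&$-5.52$&$-5.4$\\[8pt]
$n$&2&4&6&8&10&$\ge12$\\\hline
$f_n$&$-9.82$&$-4.78$&$-2.62$&$-1.79$&$-1.37$&\\
$y_n$&$-11.77$&$-8.54$&$-7.38$&$-7.17$&$-7.15$&$-7.3$
\end{tabular}
\end{center}
Equations (\ref{eq:Dm}) and (\ref{eq:zeroth}) then give the following coefficients. The last digit in the bottom row is uncertain.
\begin{center}
\begin{tabular}{c|rrrrrr}
$m$&0&1&2&3&4&5\\\hline
$p_m$&$1$&$-1.945$&$1.470$&$-0.717$&$0.239$&$-0.056$\\
$2\mu D_m^{(0)}$&$-0.376$&$1.316$&$-0.970$&$0.473$&$-0.158$&$0.037$\\
$2\mu D_m$&$-0.720$&$1.142$&$-1.032$&$0.449$&$-0.168$&$0.032$
\end{tabular}
\end{center}
For this coating, Eq.~(\ref{eq:SB}) reads
\[
S_\mathrm{B}/S_\infty=0.349+0.1987\Bigl[0.610\,(2\mu D_0)^2+\sum_{m\ge1}(2\mu D_m)^2\Bigr].
\]
The bracket is about $3.01$ at order zero and about $2.915$ with the free barrel, which gives Eq.~(\ref{eq:ligo}).

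The rim provides a check that was not imposed in the calculation. Both $T_{rr}$ and $T_{zz}$ vanish there, so $E_{rr}=-\nu E_{\psi\psi}$. This requires $\sum_m2\mu D_m=(1-\nu)\mu D_0$. The two sides are about $-0.31$ and $-0.30$ with the free barrel. At order zero they are $+0.32$ and $-0.16$.

\end{document}
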